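# Sharp joint tails of diagonal stochastic recurrence equations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the stationary solution of a stochastic recurrence equation with diagonal matrices in $\mathbb R^d$. Under a moment condition and non-arithmeticity, we prove that
$$\mathbb P(|X_i|>u^{x_i}\text{ for all }i)\sim C\,u^{-\kappa}(\log u)^{-\nu/2},\qquad 0<C<\infty,$$
for every $d$ and every $x\in(0,\infty)^d$. The exponent $\kappa$ and the integer $\nu\in\{0,\dots,d-1\}$ are read off from finitely many convex programs. No critical case is excluded. Sharp asymptotics were previously known only for two coordinates (or two blocks), and only in the regime $\nu=1$.

## 1. Introduction and results

Let $(A(k),B(k))_{k\ge1}$ be i.i.d. copies of $(A,B)\in\mathbb R^d\times\mathbb R^d$, with arbitrary dependence among the $2d$ entries. The stationary law of the recursion $X(t)=\mathrm{Diag}(A(t))X(t-1)+B(t)$ is the law of
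$$X_i=\sum_{k\ge0}\Pi_i(k)B_i(k+1),\qquad \Pi_i(k)=A_i(1)\cdots A_i(k).$$
Put $Y_i=\log|A_i|$ and $\Lambda(\xi)=\log\mathbb E e^{\xi\cdot Y}$, and let $\|\cdot\|$ be the maximum norm. We always assume:

**(H1)** For each $i$: $A_i\ne0$ a.s., $\mathbb P(|A_i|=1)<1$, $\mathbb E|A_i|^{\alpha_i}=1$ for some $\alpha_i>0$, and $\mathbb P(A_iz+B_i=z)<1$ for all $z\in\mathbb R$.

Then $\mathbb EY_i<0$ and $\mathbb P(Y_i>0)>0$.

### 1.1 Previous results

Under the conditions of Kesten [K] and Goldie [G], $\mathbb P(|X_i|>u^{1/\alpha_i})\sim C_i/u$. Consider the joint tail
$$\Psi(u)=\mathbb P\big(|X_1|>u^{1/\alpha_1},\ |X_2|>u^{1/\alpha_2}\big).$$

* Mentemeier and Wintenberger [MW] proved $\Psi(u)=o(1/u)$ for $A_i=b_i+c_iM$ with $c_2/c_1>b_2/b_1\ge1$ (where $0/0=1$).
* Damek [D] extended this to general diagonal matrices with $\mathbb P(|A_1|^{\alpha_1}=|A_2|^{\alpha_2})<1$, with a non-optimal rate.
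* Damek and Mentemeier [DM] have the strongest result we know of. They assume

  **(I)** there is $\xi^*$ with $0<\xi_i^*<\alpha_i$, $\Lambda(\xi^*)=0$ and $\nabla\Lambda(\xi^*)$ parallel to $(1/\alpha_1,1/\alpha_2)$.

  They also assume mixed moments, an absolutely continuous component of the law of $Y$, and support conditions. They prove hidden regular variation at the rate $u^{-\xi_1^*/\alpha_1-\xi_2^*/\alpha_2}(\log u)^{-1/2}$. The result extends to two blocks of coordinates within which the $|A_i|^{\alpha_i}$ coincide. Without (I) they give upper bounds.

For the coordinatewise suprema of a planar Brownian motion with drift, a related problem, all regimes were found by Dębicki, Ji and Rolski [DJR].

### 1.2 The main theorem

For $I\subset[d]=\{1,\dots,d\}$, let $\xi_I$ be $\xi$ with the coordinates outside $I$ set to zero. We also regard $\xi_I$ as an element of $\mathbb R^I$. A *chain* in a set $P$ of size $p$ is a sequence $P=J_1\supset\dots\supset J_p$ with $|J_j|=p-j+1$.

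Fix $x\in(0,\infty)^d$. For a chain $\mathcal C$ in $[d]$ define
$$K_{\mathcal C}=\{\xi\ge0:\Lambda(\xi_I)\le0\ \text{ for all } I\in\mathcal C\},\qquad \kappa_{\mathcal C}=\max_{\xi\in K_{\mathcal C}}\xi\cdot x,\qquad \kappa=\min_{\mathcal C}\kappa_{\mathcal C}.$$
The set $K_{\mathcal C}$ is convex, and closed by Fatou's lemma. It is also bounded: start from the smallest set of the chain and use $\mathbb P(Y_i>0)>0$ to bound one coordinate at a time. Let $\rho\ge1$ be an upper bound for $\sum_i\xi_i$ on all the sets $K_{\mathcal C}$. Our moment condition is:

**(H2)** $\mathbb E(\|A\|+\|B\|)^{4\rho}<\infty$, and $\mathbb E|A_i|^{-\varepsilon}<\infty$ for all $i$ and some $\varepsilon>0$.

Let $\mathbb G$ be the closed subgroup of $\mathbb R^d$ generated by the support of $Y$. We say that $Y$ *spans* if $\mathbb G$ lies in no proper linear subspace, and that $Y$ is *non-arithmetic* if $\mathbb G=\mathbb R^d$.

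If $Y$ spans, each program has a unique maximiser $\xi=\xi^{\mathcal C}$, and $\Lambda(\xi)=0$ (see §2.1). With $P=\{i:\xi_i>0\}$, put
$$\nu_{\mathcal C}=|P|-\#\{I\cap P:\ I\in\mathcal C,\ I\cap P\neq\emptyset,\ \Lambda(\xi_I)=0\}.$$
Call $\mathcal C$ *optimal* if $\kappa_{\mathcal C}=\kappa$, and set
$$\nu=\min\{\nu_{\mathcal C}:\mathcal C\text{ optimal}\},\qquad \Xi=\{\xi^{\mathcal C}:\mathcal C\text{ optimal},\ \nu_{\mathcal C}=\nu\}.$$

**Theorem 1.** Assume (H1) and (H2). For $z\in(0,\infty)^d$ let $\Psi(u,z)=\mathbb P(|X_i|>z_iu^{x_i}\text{ for all }i)$. As $u\to\infty$:

**(a)** $\log\Psi(u,z)/\log u\to-\kappa$.

**(b)** If $Y$ spans, then $u^{\kappa}(\log u)^{\nu/2}\,\Psi(u,z)$ stays between two positive constants.

**(c)** If $Y$ is non-arithmetic, there are constants $C_\xi\in(0,\infty)$, independent of $z$, such that
$$u^{\kappa}(\log u)^{\nu/2}\,\Psi(u,z)\longrightarrow\sum_{\xi\in\Xi}C_\xi\prod_{i=1}^dz_i^{-\xi_i}.$$

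The proof explains the formula for $\nu$. The products $|\Pi_i(k)|$, $i\in P$, peak in successive groups. Each coordinate in $P$ costs a factor $(\log u)^{-1/2}$, and the freedom in the peak time of each group returns a factor $(\log u)^{1/2}$.

### 1.3 Consequences

In the plane, (I) is exactly the condition for a logarithm to appear.

**Corollary 2.** Assume (H1) and (H2). Let $d=2$ and $x=(1/\alpha_1,1/\alpha_2)$, and let $Y$ span. Then $\Xi\subset(0,\infty)^2$ and
$$\kappa=\min_{i=1,2}\ \max\{\xi\cdot x:\ \xi\ge0,\ \Lambda(\xi)\le0,\ \xi_i\le\alpha_i\}>1 .$$
Moreover, $\nu=1$ if (I) holds, and $\nu=0$ otherwise.

So for non-arithmetic $Y$ satisfying (H1) and (H2), the vector $(|X_1|,|X_2|)$ always has hidden regular variation. When (I) fails, the rate is a pure power.

In the one-factor model of [MW], a single convex program suffices in every dimension.

**Proposition 3.** Assume (H1) and (H2). Suppose that $Y$ spans and that all $|A_i|$ are strictly increasing functions of one real random variable. Then
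$$\kappa=\max\{\xi\cdot x:\ \xi\ge0,\ \Lambda(\xi_I)\le0\text{ for all }I\subset[d]\}.$$
The maximiser $\xi$ is unique and $\Xi=\{\xi\}$. With $P=\{i:\xi_i>0\}$,
$$\nu=|P|-\#\{\emptyset\ne J\subset P:\Lambda(\xi_J)=0\}.$$

In the setting of [MW, Theorem 4.1], $Y$ always spans. Indeed $Y_2>Y_1$ a.s. and $Y_1$ takes both signs, which rules out $Y_2=cY_1$.

More generally, let $A_i=b_i+c_iM$, $i\in[d]$, with $b_i\ge0$, $c_i>0$ and distinct ratios $b_i/c_i$. Suppose $M>0$ is not concentrated on a countable set. Then $Y$ is non-arithmetic, because $v\cdot Y$ is a non-constant analytic function of $M$ for every $v\ne0$. So Theorem 1(c) applies to the CCC-GARCH model of [MW] with distinct ratios, in every dimension.

The BEKK-ARCH model of [MW] has $A_i=c_iM$. Here $Y$ is not non-arithmetic, so neither [DM] nor Theorem 1(c) applies. We settle the bivariate case as well.

**Theorem 4.** Assume (H1) and (H2). Let $d=2$, $x=(1/\alpha_1,1/\alpha_2)$ and $|A_2|=e^{\Delta}|A_1|$ with $\Delta\ne0$. Suppose $Y_1$ is not concentrated on an arithmetic progression. Then, with $\xi$ as in Proposition 3,
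$$\Psi(u,z)\sim z_1^{-\xi_1}z_2^{-\xi_2}u^{-\kappa}\times\begin{cases}(\log u)^{-1/2}\,H\big((x_2-x_1)\log u+\log(z_2/z_1)\big)&\text{if (I) holds},\\ C&\text{otherwise.}\end{cases}$$
Here $C\in(0,\infty)$, and $H$ is continuous, positive and $\Delta$-periodic (possibly constant).

**Example 1.** Let $A_i=c_iM$ with $M$ lognormal and $\alpha_1>\alpha_2$. Then $\Lambda$ is a positive multiple of $(\xi_1+\xi_2)^2-\alpha_1\xi_1-\alpha_2\xi_2$, and the candidate in (I) is $\xi^*_1=\xi^*_2=(\alpha_1+\alpha_2)/4$. Hence
$$(\kappa,\nu)=\Big(\frac{(\alpha_1+\alpha_2)^2}{4\alpha_1\alpha_2},\,1\Big)\ \text{ if }\alpha_1<3\alpha_2,\qquad(\kappa,\nu)=\Big(2-\frac{2\alpha_2}{\alpha_1},\,0\Big)\ \text{ if }\alpha_1\ge3\alpha_2 .$$
So the model of [MW] itself has a phase transition.

**Example 2.** Let $Y$ be Gaussian with means $-1/2$, variances $1$ and common correlation $\varrho$, and let $x_i=1/\alpha_i=1$. For $0<\varrho<1$ we get $\kappa=d/(1+(d-1)\varrho)$ and $\nu=d-1$. For $d=2$ and $-1<\varrho<0$ we get $\kappa=2-2\varrho$, $\nu=0$ and $\Xi=\{(1,1-2\varrho),(1-2\varrho,1)\}$.

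**Scope.** Condition (H2) holds for Gaussian-driven GARCH models, but it is stronger than the moment conditions in [MW] and [DM]. We have not optimised it. Some condition beyond that of [MW] is necessary: if $A>0$, $\alpha_1=\alpha_2$, and $B_1=B_2>0$ has a Pareto tail of index slightly above $\alpha_1$, then $B$ alone produces a joint tail larger than $u^{-\kappa}$. We describe the moduli $|X_i|$, which equal $X_i$ for positive coefficients. For $A_i=c_iM$ with $d\ge3$, we obtain only (a) and the results for pairs.

## 2. Preliminaries

We write $r=\log u$ and $y_i=\log z_i$. Constants $c,C>0$ may change from line to line. They never depend on $r$ or on the time vector $n$ used below. Let $S(k)=Y(1)+\dots+Y(k)$. For a large constant $t_*$, fixed in §4, put
$$T=\lceil t_*r\rceil,\qquad \beta=1+\sum_{k\le T}\|B(k)\|.$$

### 2.1 Reduction to an aperiodic law

Replace the law of $(A,B)$ by its equal mixture with the law of $(A(1)A(2),\,B(1)+A(1)B(2))$, with coordinatewise products. This only groups terms of the series, so the law of $X$ is unchanged.

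The function $e^\Lambda$ becomes $(e^\Lambda+e^{2\Lambda})/2$. Hence the sign of $\Lambda$, the direction of its gradient, and $K_{\mathcal C},\kappa,\nu,\Xi$ are unchanged. So are $\mathbb G$, (H1) and (H2). Since $s=(s+s')-s'$, the group $\mathbb G$ is now generated by the *differences* of points in the support of $Y$. We use the modified law from now on.

Let $\Theta=\{\theta\ge0:\sum_i\theta_i\le\rho\}$. By (H2) and Hölder's inequality, $\Lambda$ is finite and smooth near $\Theta$. If $Y$ spans, it now lies in no affine hyperplane, so $\Lambda$ is strictly convex. Thus, for $\theta\neq\theta'$ in $\Theta$,
$$\Lambda(\theta')\le0=\Lambda(\theta)\quad\Longrightarrow\quad(\theta'-\theta)\cdot\nabla\Lambda(\theta)<0. \tag{1}$$

One coordinate occurs only in the first constraint defining $K_{\mathcal C}$, so every maximiser satisfies $\Lambda(\xi)=0$. The maximisers form a convex set. Hence the maximiser is unique if $Y$ spans.

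### 2.2 Tilted laws and absence of cancellation

For $\theta\in\Theta$, let $\pi_\theta$ be the law of $(A,B)$ reweighted by $e^{\theta\cdot Y-\Lambda(\theta)}$. A *tilted law* $\mathbb Q$ makes the pairs $(A(k),B(k))$ independent with laws $\pi_{\theta_k}$, where $\theta_k\in\Theta$ changes value at most $d$ times.

Uniformly over tilted laws, (H2) gives $\mathbb E_{\mathbb Q}\|B(k)\|^{3\rho}\le C$, and hence $\mathbb E_{\mathbb Q}\beta^{3\rho}\le Cr^{3\rho}$. The $Y(k)$ have uniformly bounded exponential moments of some positive order. By Bernstein's inequality,
$$\mathbb Q\big(\|S(k)-S(l)-\mathbb E_{\mathbb Q}(S(k)-S(l))\|>h\big)\le Ce^{-c\min(h,\,h^2/|k-l|)}. \tag{2}$$

**Lemma 5.** Fix $i\in[d]$.

(i) Uniformly over tilted laws and $0\le m\le T-r$, with probability tending to one as $r\to\infty$,
$$\Big|\log\Big|\sum_{m\le k<T}\Pi_i(k)B_i(k+1)\Big|-\max_{m\le k<T}S_i(k)\Big|\le r^{1/4}.$$

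(ii) If $\sum_{k\ge0}\Pi_i(k)B_i(k+1)$ converges a.s. under a tilted law, its distribution has no atoms.

In the i.i.d. case, (ii) is due to Grincevičius [Gr].

*Proof.* We use Erdős's inequality [E]: if $\ell$ of the real numbers $a_j$ satisfy $|a_j|>h\ge0$, then $\sum\pm a_j$, with independent fair signs, lies in a given closed interval of length $2h$ with probability at most $\ell^{-1/2}$.

Split the indices after $m$ into consecutive couples $(k+1,k+2)$. Discard the at most $d$ couples whose two laws differ. Swapping the two members of a couple preserves $\mathbb Q$ and leaves all other terms of the sum unchanged. It changes the sum by $\pm\Pi_i(k)D(k)$, where
$$D(k)=B_i(k+1)(1-A_i(k+2))-B_i(k+2)(1-A_i(k+1)).$$
Suppose $D(k)=0$ a.s. By Fubini's theorem there are $a\ne1$ and $b$ with $B_i(1-a)=b(1-A_i)$ a.s. Then $b/(1-a)$ is a fixed point, contradicting (H1). The densities of the $\pi_\theta$ are uniformly bounded below where $Y$ is bounded, so $\mathbb Q(|D(k)|>c)\ge c$.

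Now swap couples according to independent fair coins. The new sequence has law $\mathbb Q$. Given the old sequence, the new sum is a constant plus $\frac12\sum\pm\Pi_i(k)D(k)$.

For (ii), randomise the first $j$ couples, take $h=0$, and let $j\to\infty$.

For (i), the following hold with probability tending to one: $\|Y(k)\|\le\log^2r$ for all $k\le T$, and every interval of length $\log^3r$ in $[m,T)$ contains at least $\log r$ couples with $|D(k)|>c$. Take such an interval containing a maximum point of $S_i$. It gives at least $\log r$ coefficients of modulus larger than $c\exp(\max S_i-\log^5r)$. Swapping changes $\max S_i$ by at most $2\log^2r$. Erdős's inequality therefore gives the lower bound on the sum. The upper bound holds because the modulus of the sum is at most $\beta e^{\max S_i}$. ∎

### 2.3 A smoothing estimate

We use Stone's local limit theorem [S] in the following form. Consider i.i.d. steps with mean $\mu$ and finite invertible covariance matrix. Suppose they take values in a closed subgroup $\mathbb G\subset\mathbb R^d$ generated by the differences of their support. Let $\varphi$ be the centred Gaussian density with the same covariance. Then, for a suitable Haar measure $ds$ on $\mathbb G$ and every $f\in C_c(\mathbb R^d)$,
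$$m^{d/2}\,\mathbb Ef(S(m)+v)=\varphi\Big(\frac{v+m\mu}{\sqrt m}\Big)\int_{\mathbb G}f(s+v)\,ds+o(1),\quad\text{uniformly in }v\in\mathbb R^d. \tag{3}$$

Assume that $Y$ spans. Let $\xi\in\Theta$ have support $P$ of size $p\ge1$. Let the steps have law $\pi_\xi$, so that $\mu=\nabla\Lambda(\xi)$. With vector inequalities read coordinatewise, define
$$F_m(v)=\mathbb E_{\pi_\xi}\big[e^{-\xi\cdot(S(m)+v)};\ S(m)+v>0\big],\qquad \Phi(w)=\int_{\{s\in\mathbb R^{P^c}:\,s<w_{P^c}\}}\varphi(w_P,s)\,ds .$$
If $P=[d]$, then $\Phi=\varphi$. The function $\Phi$ is bounded, continuous and positive on $\mathbb R^P\times(-\infty,\infty]^{P^c}$. Both functions are set to zero if a coordinate is $-\infty$.

**Lemma 6.** Put $w=(v+m\mu)/\sqrt m$. Uniformly in $v$, as $m\to\infty$:

(i) $m^{p/2}F_m(v)\le C_q(1+\|w_P\|)^{-q}$ for every $q>0$.

(ii) $m^{p/2}F_m(v)\ge c\,\Phi(w)-o(1)$.

(iii) If $\mathbb G=\mathbb R^d$, then $m^{p/2}F_m(v)=\Phi(w)/\prod_{i\in P}\xi_i+o(1)$.

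(iv) If $d=p=2$ and $\mathbb G=\{s:s_2-s_1\in\Delta\mathbb Z\}$, then $mF_m(v)=\Phi(w)\psi(v_2-v_1)+o(1)$, where $\psi$ is continuous, positive and $\Delta$-periodic.

*Proof.* By (3) for the walk $S_P$, any unit cube $U\subset\mathbb R^P$ contains $S_P(m)$ with probability at most $Cm^{-p/2}$. If $\|S(m)-m\mu\|\ge a\sqrt m$, then one half of the walk deviates from its mean by at least $a\sqrt m/2$. Condition on that half and apply the cube bound to the other half. This gives
$$\mathbb P_{\pi_\xi}\big(S_P(m)\in U,\ \|S(m)-m\mu\|\ge a\sqrt m\big)\le C_qm^{-p/2}(1+a)^{-q}. \tag{4}$$
Hence
$$m^{p/2}F_m(v)\le C_q\sum_{j\in\mathbb N_0^P}e^{-\xi\cdot j}\big(1+(\|w_P\|-\|j\|-1)^+\big)^{-q},$$
which implies (i).

For (iii) and (iv), partition the range $(0,\infty)^d$ of $S(m)+v$ into unit cubes. Discard the cubes that have a $P$-coordinate above $a$, or whose $P^c$-coordinates are farther than $a\sqrt m$ from $(v+m\mu)_{P^c}$. By (4), this costs at most $\varepsilon(a)m^{-p/2}$, where $\varepsilon(a)\to0$ as $a\to\infty$.

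There remain $O(m^{(d-p)/2})$ cubes. On each, the integrand is a bounded multiple of a translate of $e^{-\xi\cdot s}\mathbf 1_{(0,1]^d}(s)$. For the two groups in question, (3) extends to this function by sandwiching. Indeed, thin neighbourhoods of the boundary of the cube have small Haar measure, uniformly over cosets. Sum (3) over the remaining cubes, which gives a Riemann sum in the $P^c$-coordinates, and let $a\to\infty$. This proves (iii) and (iv), with
$$\psi(t)=\mathrm{const}\cdot\sum_{s\in t+\Delta\mathbb Z}e^{-\xi_2s^+-\xi_1s^-}.$$

For (ii), use cubes of a large fixed side. On each, take a continuous minorant of the integrand that is positive in the interior. Since $\mathbb R^d/\mathbb G$ is compact, its integrals over the cosets of $\mathbb G$ are bounded below. Then sum (3) as before. ∎

## 3. Optimal paths

Given a vector $t$, call an index set $I$ *upper for $t$* if $t_i\ge t_j$ whenever $i\in I$ and $j\notin I$. A chain is *compatible* with $t$ if all its sets are upper. A compatible chain contains every nonempty set $\{i:t_i>s\}$. Every nested family of nonempty upper sets extends to a compatible chain. The *trace* of a chain $\mathcal C$ on $P$ is the chain formed by the distinct nonempty sets $I\cap P$, $I\in\mathcal C$.

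Let $\mathcal C$ be optimal, with a maximiser $\xi$ of support $P$. Small positive multiples of $(1,\dots,1)$ satisfy all constraints strictly. So the Karush–Kuhn–Tucker theorem gives numbers $\lambda_I\ge0$, $I\in\mathcal C$, with $\lambda_I\Lambda(\xi_I)=0$ and
$$\sum_{I\ni i}\lambda_I\,\partial_i\Lambda(\xi_I)\ge x_i,\qquad\text{with equality for }i\in P .$$
Define
$$\tau_i=\sum_{I\ni i}\lambda_I>0,\qquad\theta(t)=\xi_{\{i:\tau_i>t\}},\qquad\gamma(t)=\int_0^t\nabla\Lambda(\theta(s))\,ds .$$
Then $\mathcal C$ is compatible with $\tau$, and
$$\Lambda(\theta(t))=0\ \text{ for all }t\ge0,\qquad\gamma_i(\tau_i)\ge x_i,\ \text{ with equality for }i\in P. \tag{5}$$

Make one such choice for each optimal chain. We call the finitely many resulting functions $\theta$ *scenarios*. A scenario determines $\xi=\theta(0)$, $P$, $\tau_P$ and $\gamma$.

In the rest of this section $Y$ spans. Then $\nabla\Lambda$ is injective, so distinct scenarios have distinct paths $\gamma$.

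**Lemma 7.** For every scenario:

(i) $\gamma_i(t)<x_i$ for $i\in P$ and $t\ne\tau_i$.

(ii) Every chain in $P$ compatible with $\tau_P$ is the trace of an optimal chain with maximiser $\xi$. In particular, $\Lambda(\xi_J)\le0$ for every $J\subset P$ that is upper for $\tau_P$.

(iii) Let $i\in P$ and $J\subset P$ with $\Lambda(\xi_J)=0$. Suppose that $J\cup\{i\}$ and $J\setminus\{i\}$ are upper for $\tau_P$. Then $\partial_i\Lambda(\xi_J)$ is positive if $i\in J$ and negative if $i\notin J$.

*Proof.* Let $t\in(0,\infty)^d$ satisfy $\gamma_i(t_i)\ge x_i$ for all $i$. Let $\mathcal C'$ be any chain compatible with $t$, with maximiser $\xi'$. Put $\theta'(s)=\xi'_{\{i:t_i>s\}}$, so that $\Lambda(\theta'(s))\le0$. By (1) and (5),
$$\kappa\le\xi'\cdot x\le\sum_i\xi_i'\gamma_i(t_i)=\int_0^\infty\theta'\cdot\nabla\Lambda(\theta)\,ds\le\int_0^\infty\theta\cdot\nabla\Lambda(\theta)\,ds=\xi\cdot x=\kappa .$$
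Equality holds throughout, so (1) forces $\theta'=\theta$. Thus $\mathcal C'$ is optimal, $\xi'=\xi$ and $t_P=\tau_P$.

Applying this to $\tau$ with one coordinate changed gives (i). Applying it to $t=\tau$ gives (ii), since an ordering of $P$ along which $\tau$ is nondecreasing extends to such an ordering of $[d]$. For (iii), use (ii) and apply (1) to $\xi_J$ and to $\xi_{J\setminus\{i\}}$ or $\xi_{J\cup\{i\}}$. ∎

Call $J\subset P$ *tight* if $\Lambda(\xi_J)=0$, and *slack* if $\Lambda(\xi_J)<0$. Let $b_\theta$ be the largest number of tight sets in a chain in $P$ compatible with $\tau_P$, and put $\nu_\theta=|P|-b_\theta$. By Lemma 7(ii),
$$\nu=\min_\theta\nu_\theta,\qquad\Xi=\{\theta(0):\nu_\theta=\nu\}. \tag{6}$$

If a chain $\mathcal J=(J_1,\dots,J_p)$ in $P$ is compatible with $n\in[0,\infty)^P$, then $n=\sum_jg_j\mathbf 1_{J_j}$ with *gaps* $g_j\ge0$. Define
$$L(n)=\sum_jg_j\Lambda(\xi_{J_j}),\qquad \bar V(n)=\sum_jg_jv_j,\qquad v_j=\big(\nabla\Lambda(\xi_{J_j})\big)_{J_j}\in\mathbb R^P .$$
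We call $g_j$ tight or slack according to the set $J_j$.

**Lemma 8.** If $\mathcal J$ is compatible with both $n$ and $\tau_P$, then
$$\sum_{J_j\text{ slack}}g_j\le C|L(n)|,\qquad\|n-r\tau_P\|\le C\big(|L(n)|+\|\bar V(n)-rx_P\|\big).$$

*Proof.* The first bound holds because all $\Lambda(\xi_{J_j})\le0$. By (5), the slack gaps of $\tau_P$ vanish and $\bar V(\tau_P)=x_P$. For the second bound it therefore suffices to show that the $v_j$ with $J_j$ tight are linearly independent.

In a vanishing linear combination of them, let $j$ be the first index with a nonzero coefficient. Let $J'$ be the next tight set, or $\emptyset$ if there is none. The vector $\xi_{J_j}-\xi_{J'}$ is orthogonal to all later tight $v_l$. By (1), its inner product with $v_j$ is positive. This is a contradiction. ∎

## 4. Localisation and proof of Theorem 1(a)

Let $\bar X_i=\sum_{k<T}\Pi_i(k)B_i(k+1)$. For $0<s<\min(1,\alpha_i)$ we have $\mathbb E|X_i-\bar X_i|^s\le Ce^{-cT}$. Fix $t_*$ so large that $\mathbb P(\|X-\bar X\|>1)\le Ce^{-(\kappa+1)r}$, and so that $t_*>2\tau_i+1$ for all the $\tau_i$ chosen in §3. Up to an arbitrarily small change of $y$, it then suffices to study
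$$\mathcal E=\{|\bar X_i|>e^{rx_i+y_i}\text{ for all }i\}.$$
Let $N_i$ be the first maximum point of $S_i$ on $[0,T)$. On $\mathcal E$,
$$S_i(N_i)\ge rx_i+y_i-\log\beta. \tag{7}$$

Let $\mathcal C$ be any chain, with a maximiser $\xi$ of support $P$. Let $n\in\{0,\dots,T-1\}^P$ be compatible with the trace of $\mathcal C$. Define $L(n)\le0$ and $\bar V(n)$ as in §3. Let $\mathbb Q_n$ be the tilted law with
$$\theta_k=\xi_{\{i\in P:\,n_i\ge k\}},$$
and let $\mathbb E_n$ be its expectation. Put $V=(S_i(n_i))_{i\in P}$. Then $\mathbb E_nV=\bar V(n)$ and $d\mathbb P/d\mathbb Q_n=e^{L(n)-\xi\cdot V}$. For any event $F$, (7) and the Cauchy–Schwarz inequality give
$$\begin{aligned}\mathbb P(\mathcal E,N_P=n,F)&=e^{-\kappa_{\mathcal C}r+L(n)}\,\mathbb E_n\big[e^{-\xi\cdot(V-rx_P)};\ \mathcal E,N_P=n,F\big]\\&\le Cr^\rho e^{-\kappa_{\mathcal C}r+L(n)}\,\mathbb Q_n(F)^{1/2}.\end{aligned} \tag{8}$$

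**Proof of Theorem 1(a).** The vector $N$ is compatible with some chain, and there are at most $T^d$ values of $n$. So (8) gives $\mathbb P(\mathcal E)\le Cr^{\rho+d}e^{-\kappa r}$.

For the lower bound, take a scenario; its construction did not require $Y$ to span. For $0<\varepsilon<1$ put $n_i=\lfloor(1+\varepsilon)r\tau_i\rfloor$, $i\in[d]$. By (5), $L(n_P)=0$. Under $\mathbb Q_{n_P}$ we have $S_i(n_i)/r\to(1+\varepsilon)\gamma_i(\tau_i)$ in probability. By (5) and Lemma 5(i), the event $\mathcal E\cap\{\xi\cdot V\le(1+2\varepsilon)\kappa r\}$ has $\mathbb Q_{n_P}$-probability tending to one. Hence $\mathbb P(\mathcal E)\ge\frac12e^{-(1+2\varepsilon)\kappa r}$ for large $r$. ∎

From now on $Y$ spans. Call a quantity *negligible* if it is $O(e^{-\kappa r}r^{-q})$ for every $q$. For a scenario $\theta$, put
$$\mathcal N_\theta=\{n\in\mathbb Z^P:\|n-r\tau_P\|\le r^{2/3}\},\qquad\mathcal E_\theta=\mathcal E\cap\{N_P\in\mathcal N_\theta\},$$
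$$G_\theta=\Big\{\max_{k\le T}\|S(k)-r\gamma(k/r)\|\le r^{3/4},\ \log\beta\le r^{3/4}\Big\}.$$
For large $r$, every chain compatible with some $n\in\mathcal N_\theta$ is compatible with $\tau_P$. By Lemma 7(ii), (8) therefore applies to all $n\in\mathcal N_\theta$, with $\kappa_{\mathcal C}=\kappa$. For these $n$,
$$\mathbb E_nS(k)=r\gamma(k/r)+O(r^{2/3}),\qquad 0\le k\le T. \tag{9}$$

**Lemma 9.** Both $\mathbb P(\mathcal E_\theta\setminus G_\theta)$ and $\mathbb P(\mathcal E)-\sum_\theta\mathbb P(\mathcal E_\theta)$ are negligible.

*Proof.* By (2), (9) and Markov's inequality, $\mathbb Q_n(G_\theta^c)\le Ce^{-c\sqrt r}$ for $n\in\mathcal N_\theta$. The first claim follows from (8). The events $G_\theta$ are disjoint for large $r$, so the overlaps of the $\mathcal E_\theta$ are negligible.

It remains to bound $\mathbb P(\mathcal E\setminus\bigcup_\theta\mathcal E_\theta)$. By (8), the case where $N$ is compatible with a non-optimal chain is negligible. So let $\mathcal C$ be optimal, with scenario $\theta$, and let $n\notin\mathcal N_\theta$ be compatible with its trace. By Lemma 8, either $L(n)\le-cr^{2/3}$ or $\|\bar V(n)-rx_P\|\ge cr^{2/3}$.

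In the first case (8) is negligible. In the second case let
$$F=\{\|V-\bar V(n)\|>r^{3/5}\}\cup\{\log\beta>r^{3/5}\}.$$
Then $\mathbb Q_n(F)\le Ce^{-cr^{1/5}}$, so $F$ contributes negligibly. On $(\mathcal E\cap\{N_P=n\})\setminus F$, all coordinates of $V-rx_P$ are at least $-2r^{3/5}$, by (7). Hence one of them is at least $cr^{2/3}$, and the weight $e^{-\xi\cdot(V-rx_P)}$ in (8) is at most $e^{-cr^{2/3}}$. Summing over $n$ finishes the proof. ∎

## 5. The contribution of one scenario

Fix a scenario $\theta$. Let $p=|P|$ and $\mu=\nabla\Lambda(\xi)$.

### 5.1 Separating an initial block

Choose $0<\delta<\frac12\min_i\tau_i$ such that $\gamma_i<x_i/2$ on $[0,\delta]$ for all $i$. Let $m=\lfloor\delta r\rfloor$. Let $N_i'$ be the first maximum point of $S_i$ on $[m,T)$, and put
$$Z_i=\log\Big|\sum_{m\le k<T}\Pi_i(k)B_i(k+1)\Big|-S_i(m).$$
Both $N'$ and $Z$ depend only on the steps after time $m$. Define
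$$\mathcal E_\theta'(y)=\{S(m)+Z>rx+y,\ N'_P\in\mathcal N_\theta\}.$$
The bounds (7) and (8) hold for this event with $N'$ in place of $N$. So $\mathbb P(\mathcal E'_\theta(y)\setminus G_\theta)$ is negligible.

On $G_\theta$, for large $r$, we have $N'_P=N_P$, and the terms of $\bar X_i$ with $k<m$ have total modulus at most $e^{2rx_i/3}$. Hence, for every $\varepsilon>0$ and up to negligible errors,
$$\mathbb P(\mathcal E_\theta'(y+\varepsilon\mathbf 1))\le\mathbb P(\mathcal E_\theta)\le\mathbb P(\mathcal E_\theta'(y-\varepsilon\mathbf 1)). \tag{10}$$

For $n\in\mathcal N_\theta$ and $i\in P$, define
$$R_i=\Big|\sum_{m\le k<T}\frac{\Pi_i(k)}{\Pi_i(n_i)}B_i(k+1)\Big|,\qquad W=\mathbf 1\{N_P'=n\}\prod_{i\in P}R_i^{\xi_i},\qquad\zeta=\frac{Z-rx-y+m\mu}{\sqrt m}.$$
Then $V_i=S_i(m)+Z_i-\log R_i$ when $R_i>0$. Under $\mathbb Q_n$, the first $m$ steps have law $\pi_\xi$ and are independent of $(W,Z)$. Changing measure and integrating out these steps gives the exact identity
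$$\mathbb P(\mathcal E_\theta'(y))=e^{-\kappa r-\xi\cdot y}\,m^{-p/2}\sum_{n\in\mathcal N_\theta}\omega_r(n), \tag{11}$$
where
$$\omega_r(n)=e^{L(n)}\,\mathbb E_n\big[W\,m^{p/2}F_m(Z-rx-y)\big].$$

### 5.2 Domination

**Lemma 10.** For large $r$, $n\in\mathcal N_\theta$, $i\in P$ and $0\le k\le T$ with $|k-n_i|\ge C|L(n)|$,
$$\mathbb Q_n\big(S_i(k)-S_i(n_i)>-c|k-n_i|\big)\le Ce^{-c|k-n_i|}. \tag{12}$$
Moreover, $\mathbb E_nW^2\le C(1+|L(n)|)^{2\rho}$ and
$$\omega_r(n)\le Ce^{L(n)/2}\big(1+\|n-r\tau_P\|/\sqrt r\big)^{-p-1}. \tag{13}$$

*Proof.* By (2), the bound (12) follows once we show
$$\mathbb E_n\big(S_i(k)-S_i(n_i)\big)\le-c|k-n_i|+C|L(n)|. \tag{14}$$
Let $\eta>0$ be less than half the distance from $\tau_i$ to $0$ and to every different value of $\tau_P$. For $|k-n_i|\ge\eta r$, (14) follows from (9), Lemma 7(i) and compactness.

Now consider a step $l$ within distance $\eta r$ of $n_i$, and let $J=\{j\in P:n_j\ge l\}$. This set contains every $j$ with $\tau_j>\tau_i$ and no $j$ with $\tau_j<\tau_i$. So $J\cup\{i\}$ and $J\setminus\{i\}$ are upper for $\tau_P$. If $J$ is tight, Lemma 7(iii) gives $\mathbb E_nY_i(l)\ge c$ for $l\le n_i$ and $\mathbb E_nY_i(l)\le-c$ for $l>n_i$. By Lemma 8, $J$ is slack for at most $C|L(n)|$ steps. This proves (14).

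On $\{N'_i=n_i\}$,
$$R_i\le\sum_{m\le k<T}\min\big(1,e^{S_i(k)-S_i(n_i)}\big)\,|B_i(k+1)|.$$
Apply Minkowski's inequality in $L^{2\rho}$, then Hölder's inequality with the $L^{6\rho}$ and $L^{3\rho}$ norms, and then (12). This gives
$$\big\|R_i\mathbf 1\{N_i'=n_i\}\big\|_{L^{2\rho}(\mathbb Q_n)}\le C(1+|L(n)|). \tag{15}$$
Since $\sum_i\xi_i\le\rho$, the bound on $\mathbb E_nW^2$ follows.

For $i\in P$, let $\tilde S_i$ be $S_i(n_i)-S_i(m)$ minus its $\mathbb Q_n$-mean. Then
$$\sqrt m\,\zeta_i=\big(\bar V_i(n)-rx_i\big)+\tilde S_i+\log R_i-y_i .$$
Take $q=p+1$ in Lemma 6(i), and use $(1+\|v+v'\|)^{-1}\le(1+\|v\|)^{-1}(1+\|v'\|)$. We obtain
$$\omega_r(n)\le Ce^{L(n)}\Big(1+\frac{\|\bar V(n)-rx_P\|}{\sqrt r}\Big)^{-q}\ \mathbb E_n\Big[W(1+\|\log R\|)^q\Big(1+\frac{\|\tilde S\|}{\sqrt r}\Big)^q\Big],$$
where the integrand is zero if $W=0$. Since $\xi_i>0$ on $P$,
$$W(1+\|\log R\|)^q\le C(1+\|R\|)^{3\rho/2}\,\mathbf 1\{N_P'=n\}.$$
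All moments of $\tilde S/\sqrt r$ are bounded, by (2). So (15) and Hölder's inequality bound the last expectation by $C(1+|L(n)|)^{2\rho}$. Finally apply Lemma 8, and absorb the powers of $1+|L(n)|$ into $e^{L(n)/2}$. This gives (13). ∎

### 5.3 Limits of the summands

Assign to each $n\in\mathcal N_\theta$ the chain obtained by removing indices in increasing order of $n_i$, with ties broken by index.

Fix a chain $\mathcal J$ compatible with $\tau_P$, and let $\lambda_j$ be the gaps of $\tau_P$. The vectors of $\mathcal N_\theta$ assigned to $\mathcal J$ are those with integer gaps $g_j\ge\epsilon_j$, where $\epsilon_j\in\{0,1\}$ is determined by the tie-breaking rule. Let $P=H_1\supset\dots\supset H_b$ be the tight sets of $\mathcal J$, and put $H_{b+1}=\emptyset$. We call the sets $D_l=H_l\setminus H_{l+1}$ *groups*. The slack $\lambda_j$ vanish, so $\tau$ is constant on each group.

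Fix an admissible vector $h$ of slack gaps. It determines $L(n)=:L_h$. Write the $b$ tight gaps as
$$g_j=\lfloor r\lambda_j+a_j\sqrt r\rfloor,\qquad a\in\mathcal A:=\{a\in\mathbb R^b:\ a_j>0\text{ whenever }\lambda_j=0\}. \tag{16}$$
Tight gaps with $\lambda_j=0$ are the critical cases.

**Lemma 11.** Fix $h$ and $a\in\mathcal A$. Under $\mathbb Q_n$, as $r\to\infty$, the pair $(W,\zeta)$ converges in law to an independent pair $(W_h,\zeta_a)$, with $\zeta_a\in\mathbb R^P\times(-\infty,\infty]^{P^c}$. The law of $W_h$ does not depend on $a$, the law of $\zeta_a$ does not depend on $h$, and neither depends on $y$.

*Proof.* **The variable $W$.** Within a group, the differences of the $n_i$ are fixed by $h$. The distances between groups, and from the groups to $m$ and $T$, tend to infinity. Seen from the times of $D_l$, the steps in any fixed window therefore eventually have the law of a fixed two-sided independent sequence. This sequence has one-step law $\pi_{\xi_{H_l}}$ in the far past and $\pi_{\xi_{H_{l+1}}}$ in the far future. (In dimension one, viewing the series from the maximum of the walk is an idea used in [ESZ].)

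Restrict the sum defining $R_i$, and the comparisons defining $\{N_i'=n_i\}$, to $|k-n_i|\le\ell$. By (12), the resulting errors tend to zero in probability as $\ell\to\infty$, uniformly in large $r$. The joint law of the truncated variables is eventually independent of $r$. Hence the $R_i$, the indicators and $W$ converge jointly to the same functionals of $b$ independent two-sided sequences.

The limit of $R_i$ is the modulus of the sum of two independent parts, coming from $k<n_i$ and from $k\ge n_i$. The second part has no atoms, by Lemma 5(ii). So the limit of $R_i$ is a.s. positive.

**The variable $\zeta$.** By Lemma 5(i), for every $i\in[d]$,
$$\sqrt m\,\zeta_i=\max_{m\le k<T}\big(\hat S_i(k)+\mathbb E_nS_i(k)-rx_i\big)+o(\sqrt r)\quad\text{in probability},$$
where $\hat S(k)$ is $S(k)-S(m)$ minus its mean.

Apart from boundedly many steps, $[m,T]$ consists of $b+1$ stretches of i.i.d. steps. By Donsker's theorem on each stretch, $r^{-1/2}\hat S(\lfloor rt\rfloor)$ converges to a continuous Gaussian process on $[\delta,t_*]$. Stretches of length $O(\sqrt r)$ shrink to points.

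Let $k$ be an endpoint of a stretch, with $k/r\to t$. By (16),
$$r^{-1/2}\big(\mathbb E_nS_i(k)-rx_i\big)=\sqrt r\,(\gamma_i(t)-x_i)+(\text{a linear function of }a)+o(1).$$
This converges in $[-\infty,\infty]$.

On a stretch where $S_i$ has nonzero drift, its maximum exceeds its value at one of the endpoints by a quantity bounded in probability. On a stretch with zero drift the mean is constant, and the rescaled maximum of $\hat S_i$ converges to the maximum of the Gaussian process over the limiting interval. Taking the maximum over the stretches proves that the $\zeta_i$ converge jointly.

Each limit exceeds $-\infty$, because the piecewise linear function $\gamma_i$ has maximum at least $x_i$, attained at a limiting endpoint. For $i\in P$ the limit is finite, because $\gamma_i\le x_i$.

**Independence.** The truncated $W$ depends on boundedly many steps. Deleting these steps from $\hat S$ does not affect its Gaussian limit. This gives joint convergence and independence. ∎

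**Lemma 12.** There are a chain compatible with $\tau_P$ that has $b_\theta$ tight sets, and an admissible $h$, such that $\mathbb EW_h>0$.

*Proof.* Start from any compatible chain with $b_\theta$ tight sets $H_l$. For each $l$, take a two-sided independent sequence with law $\pi_{\xi_{H_l}}$ at times $k\le0$ and $\pi_{\xi_{H_{l+1}}}$ at times $k>0$.

Since $\tau$ is constant on $D_l$, Lemma 7(iii) applies. It shows that for $i\in D_l$ the two-sided walk $S_i$ tends to $-\infty$ in both directions. So there are integers $(o_i)_{i\in D_l}$ which, with positive probability, are simultaneously the first maximum points of these walks.

Replace the tilt at time $k$ by $\xi_{H_{l+1}\cup\{i\in D_l:\,o_i\ge k\}}$. This replaces finitely many one-step laws by equivalent ones, so the event keeps positive probability.

Reorder each group by the $o_i$, with ties broken by index. The new chain is compatible with $\tau_P$ and contains all the $H_l$. By maximality of $b_\theta$ it has no other tight sets. The differences of the $o_i$ define an admissible $h$ for which the indicator in $W_h$ equals one with positive probability. The limiting $R_i$ are a.s. positive, so $\mathbb EW_h>0$. ∎

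### 5.4 Proof of Theorem 1(b) and (c)

Fix a chain $\mathcal J$ compatible with $\tau_P$, with $b$ tight sets. Let $\Sigma_{\mathcal J}(r)$ be the sum of $\omega_r(n)$ over the $n\in\mathcal N_\theta$ assigned to $\mathcal J$. Substituting $g_j=\lfloor r\lambda_j+a_j\sqrt r\rfloor$ for the tight gaps gives
$$r^{-b/2}\,\Sigma_{\mathcal J}(r)=\sum_h\int_{\mathbb R^b}\omega_r(n)\,\mathbf 1\{n\in\mathcal N_\theta,\ g_j\ge\epsilon_j\text{ for all }j\}\,da. \tag{17}$$
The indicator tends to $\mathbf 1_{\mathcal A}(a)$ for almost every $a$. By (13), the integrand is at most $Ce^{L_h/2}(1+\|a\|)^{-p-1}$. This is summable in $h$ and integrable in $a$, so $\Sigma_{\mathcal J}(r)=O(r^{b/2})$.

For fixed $h$, the variable $W$ is bounded in $L^2$. Hence Lemma 11 gives
$$\mathbb E_n[W\Phi(\zeta)]\to\mathbb EW_h\cdot\mathbb E\Phi(\zeta_a),\qquad\text{where }\mathbb E\Phi(\zeta_a)>0.$$
By Lemma 6(ii) and Fatou's lemma, (17) has a positive lower limit for the chain of Lemma 12. So by (11), $\mathbb P(\mathcal E_\theta'(y))$ has exact order $e^{-\kappa r}r^{-\nu_\theta/2}$. Together with (10), Lemma 9 and (6), this proves (b).

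Now let $\mathbb G=\mathbb R^d$. By Lemma 6(iii) and dominated convergence in (17),
$$e^{\kappa r}r^{\nu_\theta/2}\,\mathbb P(\mathcal E_\theta'(y))\to C_\theta\,e^{-\xi\cdot y},$$
where
$$C_\theta=\frac{\delta^{-p/2}}{\prod_{i\in P}\xi_i}\ \sum_{\mathcal J:\,b=b_\theta}\Big(\sum_he^{L_h}\,\mathbb EW_h\Big)\int_{\mathcal A}\mathbb E\Phi(\zeta_a)\,da .$$
This constant is finite by (13), positive by Lemma 12, and independent of $y$. Let $\varepsilon\to0$ in (10), and sum over the scenarios using Lemma 9. By (6), this proves (c), with $C_\xi$ the sum of the $C_\theta$ over the scenarios with $\theta(0)=\xi$ and $\nu_\theta=\nu$. ∎

## 6. The remaining proofs

**Proof of Corollary 2.** The constraint for the singleton $\{i\}$ reads $\xi_i\le\alpha_i$. This gives the formula for $\kappa$.

By strict convexity, $\Lambda(\alpha_1/2,\alpha_2/2)<0$. So a slightly larger multiple of this point lies in both sets $K_{\mathcal C}$, and $\kappa>1$. A feasible $\xi$ with a zero coordinate has $\xi\cdot x\le1$. Hence the maximisers have full support, and $\nu\in\{0,1\}$.

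Suppose (I) holds. By (1) with $\theta'=0$, the gradient $\nabla\Lambda(\xi^*)$ is a positive multiple of $x$. So $\xi^*$ maximises $\xi\cdot x$ on $\{\Lambda\le0\}$ and is the maximiser for both chains. Neither singleton is tight, so $\nu=1$.

Conversely, suppose $\nu=1$, and take an optimal chain with maximiser $\xi$. Its singleton is slack and so has multiplier zero. Hence $\tau_1=\tau_2$ and $x=\tau_1\nabla\Lambda(\xi)$. By Lemma 7(ii), the other chain is also optimal with maximiser $\xi$, so its singleton is slack too. Thus $\xi$ satisfies (I). ∎

**Proof of Proposition 3.** Take a scenario. For $J\subset P$ let $f(J)=\Lambda(\xi_J)$, computed for the original law; the signs are the same as for the modified law. Apply Chebyshev's association inequality, under the original law tilted by $\xi_{I\cap J}$, to $e^{\xi_{I\setminus J}\cdot Y}$ and $e^{\xi_{J\setminus I}\cdot Y}$. This gives
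$$f(I)+f(J)\le f(I\cup J)+f(I\cap J), \tag{18}$$
with strict inequality unless $I$ and $J$ are nested.

Let $P=U_1\supset U_2\supset\dots\supset\emptyset$ be the distinct sets $\{i\in P:\tau_i>t\}$. They are tight by (5). For any $J\subset P$, the set $(J\cap U_j)\cup U_{j+1}$ is upper for $\tau_P$. So (18) and Lemma 7(ii) give
$$f(J\cap U_j)\le f\big((J\cap U_j)\cup U_{j+1}\big)+f(J\cap U_{j+1})\le f(J\cap U_{j+1}).$$
Iterating gives $f(J)\le0$. Thus $\xi$ lies in every $K_{\mathcal C}$. Since $\xi\cdot x=\kappa$, it is the unique maximiser for every optimal chain, and also on $\bigcap_{\mathcal C}K_{\mathcal C}$.

Since $f\le0$, strictness in (18) shows that all tight subsets of $P$ are nested. In particular they are comparable with every $U_j$, and hence upper for $\tau_P$. So the nonempty ones all lie in one compatible chain, and (6) gives the formula for $\nu$. ∎

**Proof of Theorem 4.** Here $\mathbb G=\{s:s_2-s_1\in\Delta\mathbb Z\}$, so $Y$ spans. Corollary 2 and Proposition 3 apply. Every scenario has the same $\xi$, and $P=\{1,2\}$.

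We repeat §5.4, using Lemma 6(iv) in place of Lemma 6(iii). The only change is that $\mathbb E_n[W\Phi(\zeta)]/(\xi_1\xi_2)$ is replaced by
$$\mathbb E_n\big[W\Phi(\zeta)\,\psi(Z_2-Z_1-\sigma)\big],\qquad\sigma=r(x_2-x_1)+y_2-y_1. \tag{19}$$
Since $S_2(k)-S_1(k)\in\Delta\mathbb Z$ for all $k$,
$$Z_2-Z_1\equiv\log(R_2/R_1)+S_1(n_2)-S_1(n_1)\pmod\Delta. \tag{20}$$

*Suppose (I) holds.* Then $b=1$ for every chain, so $n_2-n_1$ is fixed by $h$. By the truncation argument of Lemma 11, the right side of (20) converges jointly with $W$ to a variable $U_h$, and $(W_h,U_h)$ is independent of $\zeta_a$. Since $\psi$ is continuous and periodic, (19) equals
$$\mathbb E[W_h\,\psi(U_h-\sigma)]\;\mathbb E\Phi(\zeta_a)+o(1),$$
uniformly in $\sigma$. Dominated convergence in (17) gives the claim, with
$$H(\sigma)=\sum_\theta\delta^{-1}\sum_{\mathcal J}\sum_he^{L_h}\,\mathbb E[W_h\,\psi(U_h-\sigma)]\int_{\mathcal A}\mathbb E\Phi(\zeta_a)\,da .$$
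This function is continuous and $\Delta$-periodic. It is positive by Lemma 12.

*Suppose (I) fails.* Then $\nu=0$, and only chains with $b=2$ contribute to the leading order. For fixed $a\in\mathcal A$ we have $|n_2-n_1|\ge c\sqrt r$. Set aside $\lfloor r^{1/4}\rfloor$ steps midway between $n_1$ and $n_2$.

These steps do not enter the truncated versions of $W$, $R_1$ and $R_2$. Their centred sum is $o(\sqrt r)$ in probability, so it does not affect the limit of $\zeta$. The sum of their first coordinates is asymptotically uniform modulo $\Delta$, because the characteristic function of $Y_1$ under any tilt has modulus less than one away from zero.

Condition on all the other steps and use (20). Then (19) converges to $\bar\psi\,\mathbb EW_h\,\mathbb E\Phi(\zeta_a)$, where $\bar\psi>0$ is the mean of $\psi$ over a period. This limit does not depend on $\sigma$. Dominated convergence in (17) and Lemma 12 complete the proof. ∎
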